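\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Dynamics at and above the threshold for ($\delta$NLS)]{Global dynamics at and above the threshold for the nonlinear Schr\"odinger equation with repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing $L^2$-supercritical Schr\"odinger equation on the line with a repulsive delta potential. Gustafson and Inui proved a dichotomy for even threshold solutions at low frequencies, assuming finite variance for blow-up. We remove that assumption, and we classify the solutions with energy slightly above the threshold. In each time direction they scatter, blow up in finite time, or stay near a pair of solitons. All nine combinations occur, and below the critical frequency the two solitons escape to infinity. The classification also holds at high frequencies and, near the lower threshold, without symmetry.
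\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix $\gamma<0$ and $p>5$. The subject of this paper is the equation
\begin{equation}\label{NLS}\tag{$\delta$NLS}
i\partial_tu+\partial_x^2u+\gamma\delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
Here $-\Delta_\gamma=-\partial_x^2-\gamma\delta$ is the self-adjoint operator with form $\|f'\|_{L^2}^2+|\gamma||f(0)|^2$. The problem is locally well-posed in $H^1$, and a solution continues as long as its $H^1$ norm stays bounded \cite{Caz,FOO}. With $P(f):=\|f\|_{L^{p+1}}^{p+1}$, the conserved mass and energy and the virial functional are
\begin{gather*}
M(f):=\|f\|_{L^2}^2,\qquad E_\gamma(f):=\frac12\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac{P(f)}{p+1},\\
K_\gamma(f):=\|f'\|_{L^2}^2+\frac{|\gamma|}2|f(0)|^2-\frac{p-1}{2(p+1)}P(f).
\end{gather*}

\begin{definition}
Let $T_+$ be the maximal forward time of $u$. In positive time, $u$ \emph{blows up} if $T_+<\infty$, and \emph{grows up} if $T_+=\infty$ and $u$ is unbounded in $H^1$. It \emph{scatters} if $T_+=\infty$ and $\|u(t)-e^{it\Delta_\gamma}u_+\|_{H^1}\to0$ for some $u_+\in H^1$. Negative time is treated likewise.
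\end{definition}

For $\omega>0$, let $Q_{\omega,0}$ be the positive even $H^1$ solution of $-Q''+\omega Q=Q^p$. If $\omega>\gamma^2/4$, then \eqref{NLS} has the standing wave $e^{i\omega t}Q_{\omega,\gamma}$, where
\[
Q_{\omega,\gamma}:=Q_{\omega,0}(|\cdot|-y_*),\qquad \tanh\big(\tfrac{p-1}2\sqrt\omega\,y_*\big)=\tfrac{|\gamma|}{2\sqrt\omega}.
\]
The threshold depends on the symmetry and on the frequency \cite{FJ,II}. There are three cases, each with a phase space $X$, a mass $M_*$, an energy $E_*$, and profiles $\phi_y$:
\[
\begin{array}{c|c|c|c|c|l}
&X&\omega&M_*&E_*&\phi_y\\\hline
\text{(I)}&H^1_{\rm even}&\omega\le\gamma^2/4&2M(Q_{\omega,0})&2E_0(Q_{\omega,0})&Q_{\omega,0}(|\cdot|-y),\ y\ge0\\
\text{(II)}&H^1_{\rm even}&\omega>\gamma^2/4&M(Q_{\omega,\gamma})&E_\gamma(Q_{\omega,\gamma})&Q_{\omega,0}(|\cdot|-y),\ y=y_*\\
\text{(III)}&H^1&\text{any}&M(Q_{\omega,0})&E_0(Q_{\omega,0})&Q_{\omega,0}(\cdot-y),\ y\in\R
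\end{array}
\]
Our main interest is case (I). The known results are as follows.

\begin{theorem}[Known dynamics up to the threshold]\label{known}
Let $u_0\in X$ and $M(u_0)=M_*$.
\begin{enumerate}
\item \emph{(Ikeda--Inui \cite{II}.)} Let $E_\gamma(u_0)<E_*$. In each time direction, $u$ scatters if $K_\gamma(u_0)>0$, and blows up or grows up if $K_\gamma(u_0)<0$.
\item \emph{(Gustafson--Inui \cite{GIlow} for (I); Ardila--Inui \cite{AI} and Inui \cite{Inu} for (III).)} Let $E_\gamma(u_0)=E_*$. In each time direction, $u$ scatters if $K_\gamma(u_0)>0$, and blows up if $K_\gamma(u_0)<0$ and $xu_0\in L^2$.
\item \emph{(Gustafson--Inui \cite{GIhigh}.)} In case \emph{(II)} there are two solutions $U^\pm$ converging to $e^{i\omega t}Q_{\omega,\gamma}$ as $t\to\infty$. Statement \emph{(2)} holds unless $u=U^\pm$ up to symmetry, that is, up to phase, time translation and time reversal.
\end{enumerate}
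\end{theorem}

Two questions remain. The first is whether finite variance is needed. The method of \cite{GIgrow} dispenses with it only by admitting grow-up. Recently Yang \cite{Y} and Liu--Yang \cite{LY} excluded grow-up for the equation without potential, in dimensions at least two with critical index $0<s_c\le1/2$. They work strictly below the threshold, and they use a uniform negative bound on the virial functional. No such bound is available at the threshold.

The second question, listed as open in \cite{GIhigh}, is what happens above the threshold. The dichotomy fails there, since moving solitons exist \cite{GIS}. For the radial cubic equation in three dimensions, Nakanishi and Schlag \cite{NS} divided the data slightly above the ground state into nine sets. The criteria of \cite{DR15,Ham} reach higher energies for related equations, but only for certain data of finite variance.

\subsection{Main results}

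All statements cover (I), (II) and (III) unless we say otherwise. First, finite variance is not needed.

\begin{theorem}[Dichotomy up to the threshold]\label{thmA}
Let $u_0\in X$, $M(u_0)=M_*$ and $E_\gamma(u_0)\le E_*$. In case \emph{(II)}, assume that $u$ is none of $e^{i\omega t}Q_{\omega,\gamma}$, $U^+$, $U^-$ up to symmetry. Then $K_\gamma(u_0)\ne0$, and:
\begin{enumerate}
\item if $K_\gamma(u_0)>0$, then $u$ scatters in both time directions;
\item if $K_\gamma(u_0)<0$, then $u$ blows up in finite time in both time directions.
\end{enumerate}
\end{theorem}

To go above the threshold, set
\[
\cH_\ep:=\{f\in X: M(f)=M_*,\ E_\gamma(f)\le E_*+\ep^2\}.
\]

\begin{theorem}[Trichotomy above the threshold]\label{thmB}
There are $\ep_0,c,C>0$, depending only on $p,\gamma,\omega$, with the following property. If $0<\ep\le\ep_0$ and $u_0\in\cH_\ep$, then exactly one of these holds in positive time:
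\begin{enumerate}
\item $u$ scatters;
\item $u$ blows up in finite time;
\item $u$ is \emph{trapped}: $T_+=\infty$, and for all large $t$ there are $\theta(t),y(t)$ with
\begin{equation}\label{trap}
\|u(t)-e^{i\theta(t)}\phi_{y(t)}\|_{H^1}\le C\ep .
\end{equation}
In cases \emph{(I)} and \emph{(III)}, moreover, $|y(t)|\ge c\log(1/\ep)$.
\end{enumerate}
The same is true in negative time. If $u$ is trapped in both directions, then \eqref{trap} holds for all $t\in\R$.
\end{theorem}

\begin{theorem}[Trapped solutions]\label{thmC}
For sufficiently small $\ep_0$ and every $0<\ep\le\ep_0$:
\begin{enumerate}
\item each of the nine combinations of forward and backward behavior occurs in $\cH_\ep$;
\item in case \emph{(I)} with $\omega<\gamma^2/4$, every forward trapped solution in $\cH_\ep$ satisfies $y(t)\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
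\item Case (I) of Theorem \ref{thmA} contains the main theorem of \cite{GIlow}, including the critical frequency, with no decay assumption. Its scattering part is known, but the proof here is different. Of Theorem \ref{known} we use only (3), and only for Theorem \ref{thmA} in case (II).
\item For $\omega<\gamma^2/4$, Theorem \ref{thmC} gives solutions in which two solitons come in from infinity and return to infinity, keeping their shape up to $O(\ep)$ at all times.
\end{enumerate}
\end{remark}

\subsection{Idea of proof}

We measure the position of a solution by $\nu:=P_*-P(u)$, where $P_*$ is the threshold value of $P$. We construct two functionals $U$ and $V$ of the form $\int a\im(\bar uu')$, with bounded weights $a$ that depend on $|u|$. For $|\nu|\gg\ep$ they satisfy
\[
\dot U\gtrsim\nu\|u\|_{L^\infty}^8\quad\text{if }\nu>0,\qquad \dot V\lesssim-|\nu|\quad\text{if }\nu<0 .
\]
The essential point is that there is no additive error. Both functionals are $O(\ep)$ where $|\nu|\lesssim\ep$. Hence a solution that leaves this region by a fixed factor cannot return. This is a one-pass theorem in the sense of \cite{NS}, obtained without an ejection lemma.

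The functional $U$ is an interaction Morawetz action, in the spirit of \cite{PV,DM}. Its exponential kernel makes it monotone even at small amplitude, so we need no profile decomposition. The weight in $V$ is the averaged projection introduced by Yang \cite{Y} and extended to $H^1$ by Liu and Yang \cite{LY}. We symmetrize it so that it vanishes at the potential, and we show that its error is small \emph{relative to} $|\nu|$ near the profiles. For this we subtract the contribution of the profile, as in \cite{DR10,GIlow}.

The profile $Q_{\omega,0}(|\cdot|-y)$ is taken from \cite{GIlow}. We control the distance to it by attaching a tail to $u|_{(0,\infty)}$ and using the stability of the Sobolev inequality on the line.

\subsection{Notation}

Integrals are over $\R$ unless indicated, and $\|\cdot\|_q$ is the $L^q$ norm. For $f\in H^1$ put
\[
\rho:=|f|^2,\qquad j:=\im(\bar ff'),\qquad h:=j/|f|,\qquad\Theta(f):=\|h\|_2,
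\]
with $h=0$ where $f=0$. Then $|f'|^2=(|f|')^2+h^2$ a.e. We write $\tilde\rho$ for the even part of $\rho$ and $\tilde j$ for the odd part of $j$. Along a solution, $\partial_t\rho+2j'=0$ and $\partial_t\tilde\rho+2\tilde j'=0$. Constants depend only on $p,\gamma,\omega$ unless indicated.

\section{Preliminaries}

\subsection{Reduction by scaling}

The map $u\mapsto\omega^{-1/(p-1)}u(t/\omega,x/\sqrt\omega)$ replaces $\gamma$ by $\gamma/\sqrt\omega$, so we take $\omega=1$. Write
\begin{gather*}
Q:=Q_{1,0},\quad \kappa:=|\gamma|/2,\quad K:=K_\gamma,\quad S:=E_\gamma+M/2,\\
\|f\|_\gamma^2:=\|f\|_{H^1}^2+2\kappa|f(0)|^2 .
\end{gather*}
Case (I) is $\kappa\ge1$ and case (II) is $\kappa<1$. We have $Q'^2=Q^2-\frac2{p+1}Q^{p+1}$. Thus $\kappa_y:=Q'(-y)/Q(y)=\tanh(\frac{p-1}2y)$ satisfies $1-\kappa_y^2=\frac2{p+1}Q(y)^{p-1}$, and $\kappa_{y_*}=\kappa$.

Let $P_0:=P(Q)$, and let $P_*$ be $2P_0$, $P(\phi_{y_*})$, $P_0$ in cases (I), (II), (III) respectively. Then
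\[
r:=E_*+\tfrac12M_*=\big(\tfrac12-\tfrac1{p+1}\big)P_* .
\]
Set $D(y):=(\kappa-\kappa_y)Q(y)^2$ in (I) and (II), and $D(y):=\kappa Q(y)^2$ in (III). So $D=0$ in (II), while in (I)
\begin{equation}\label{D}
D(y)\sim(\kappa-1)Q(y)^2+Q(y)^{p+1}.
\end{equation}
With $y$ ranging as in the table, define
\[
\nu(f):=P_*-P(f),\qquad d(f)^2:=\inf_{\theta,y}\big\{\|f-e^{i\theta}\phi_y\|_{H^1}^2+D(y)\big\}.
\]
The function $d$ is $1$-Lipschitz on $X$. In (I) and (III), $D(y)$ is small only for large $|y|$, so $d(f)>0$ for all $f\in X$. We call $y$ \emph{admissible} for $f$ if the bracket is at most $4d(f)^2$ for some $\theta$. With $\ell_y(x):=\big||x|-|y|\big|$, we have in all cases
\begin{equation}\label{phi}
|\phi_y'|\le\phi_y\lesssim e^{-\ell_y},\qquad \phi_y\ge Q(1)\ \text{ on }[y-1,y+1].
\end{equation}

\subsection{Variational structure}

We use two known facts about $Q$. First, the minimum of $\|F\|_{H^1}^2$ on $\{P(F)=P_0\}$ is $P_0$, and every minimizing sequence converges to $Q$ in $H^1$ up to phases and translations \cite{Lions,Caz}. Second, by \cite[Lemma 3.5]{CFR},
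\[
\Phi(g):=\|g\|_{H^1}^2-\int Q^{p-1}\big(p(\re g)^2+(\im g)^2\big)\gtrsim\|g\|_{H^1}^2
\]
whenever $\im\int gQ=\re\int gQ'=\re\int gQ^p=0$.

\begin{lemma}\label{free}
If $P(F)=P_0$, then $\|F\|_{H^1}^2-P_0\gtrsim\inf_{\theta,y}\|F-e^{i\theta}Q(\cdot-y)\|_{H^1}^2$.
\end{lemma}

\begin{proof}
By the first fact we may assume that $F$ is close to the orbit of $Q$. Minimizing the $L^2$ distance and applying the symmetries, write $F=Q+g$ with $g$ small in $H^1$ and satisfying the first two orthogonality conditions. The constraint gives $\re\int gQ^p=O(\|g\|_{H^1}^2)$. Since $Q$ is a critical point of $E_0+M/2$, Taylor expansion gives $\|F\|_{H^1}^2-P_0=\Phi(g)+O(\|g\|_{H^1}^3)\gtrsim\|g\|_{H^1}^2$.
\end{proof}

\begin{lemma}\label{stab}
If $f\in X$ and $P(f)=P_*$, then $\Lambda:=\|f\|_\gamma^2-P_*\gtrsim d(f)^2$.
\end{lemma}

\begin{proof}
Since $d(f)\le\|f\|_{H^1}+C$, it suffices to prove $\Lambda\ge0$, and the estimate for small $\Lambda$. Put $s:=|f(0)|$. In case (III), $\Lambda=(\|f\|_{H^1}^2-P_0)+2\kappa s^2$. Lemma \ref{free} applies, and the resulting $y$ satisfies $Q(y)\le s+C\sqrt\Lambda$. This proves the claim.

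In the even cases, let $F=f$ on $(0,\infty)$, and for $x<0$ let
\[
F(x):=f(0)e^x\ \text{ in (I)},\qquad F(x):=f(0)\frac{Q(x-y_*)}{Q(y_*)}\ \text{ in (II)}.
\]
Define $\tau$ by $P(F)=\tau^{p+1}P_0$. By Lemma \ref{free}, $\Lambda_0:=\|F\|_{H^1}^2-\tau^2P_0\ge0$.

In (I), direct calculation gives
\[
\frac\Lambda2=\Lambda_0+P_0(\tau^2-1)+(\kappa-1)s^2,\qquad\tau^{p+1}=1+\frac{s^{p+1}}{(p+1)P_0}.
\]
All three terms are nonnegative. For small $\Lambda$ we get $(\kappa-1)s^2+s^{p+1}+|\tau-1|\lesssim\Lambda$, and Lemma \ref{free} gives $\theta,y$ with
\begin{equation}\label{Fclose}
\|F-e^{i\theta}Q(\cdot-y)\|_{H^1}\lesssim\sqrt\Lambda .
\end{equation}
As $\|F\|_{L^2(-\infty,0)}$ is small, $y>0$. Also $Q(y)\le s+C\sqrt\Lambda$, so $D(y)\lesssim\Lambda$ by \eqref{D}. Restricting \eqref{Fclose} to $(0,\infty)$ finishes this case.

In (II), put $\sigma:=s/Q(y_*)$ and $\alpha:=P_*/(2P_0)\in(0,1)$. Integration by parts gives $\int_{-\infty}^{-y_*}(Q'^2+Q^2)=\kappa Q(y_*)^2+(1-\alpha)P_0$. Hence
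\[
\frac\Lambda2=\Lambda_0+P_0\big(\tau^2-\alpha-(1-\alpha)\sigma^2\big),\qquad\tau^{p+1}=\alpha+(1-\alpha)\sigma^{p+1}.
\]
By strict concavity of $\xi\mapsto\xi^{2/(p+1)}$, the second term is nonnegative, and it is $\gtrsim(\sigma-1)^2$ for bounded $\sigma$. So $|\sigma-1|+|\tau-1|\lesssim\sqrt\Lambda$, and \eqref{Fclose} holds again. Comparing $L^2(-\infty,0)$ norms in \eqref{Fclose} gives $|y-y_*|\lesssim\sqrt\Lambda$, which completes the proof.
\end{proof}

For $f\in\cH_\ep$ with $\ep\le1$, we have $|f|\in\cH_\ep$, $S(f)\le r+\ep^2$, and
\begin{equation}\label{H1}
\|f\|_{H^1}^2\lesssim1+P(f)\lesssim1+|\nu(f)|.
\end{equation}
In particular $\{f\in\cH_\ep:\nu(f)\ge-P_*\}$ is bounded in $H^1$.

\begin{lemma}\label{var}
There is $C_0\ge1$ such that, for $0\le\ep\le1$ and $f\in\cH_\ep$, with $\nu=\nu(f)$:
\begin{enumerate}
\item if $|\nu|\le P_*/2$, then $d(f)+\Theta(f)\lesssim|\nu|+\ep$;
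\item if $|\nu|>C_0\ep$, then $K(f)$ has the sign of $\nu$ and $|K(f)|\gtrsim|\nu|\min\{1,P(f)\}$.
\end{enumerate}
Moreover, $S(g)\ge r$ for every $g\in X\setminus\{0\}$ with $K(g)=0$.
\end{lemma}

\begin{proof}
(1) Write $P(f)=\tau^{p+1}P_*$, so that $|\tau-1|\lesssim|\nu|$. Lemma \ref{stab} gives
\[
S(f)\ge P_*\Big(\frac{\tau^2}2-\frac{\tau^{p+1}}{p+1}\Big)+c\,d(f/\tau)^2\ge r-C\nu^2+c\,d(f/\tau)^2 .
\]
This bounds $d(f/\tau)$, and hence $d(f)$. The same inequality for $|f|$ gives $\Theta(f)^2=2S(f)-2S(|f|)\lesssim\ep^2+\nu^2$.

(2) Let $f\in X\setminus\{0\}$ be arbitrary for the moment. Put $P=P(f)$, $n:=(p-1)/4>1$ and $\xi:=(P_*/P)^{1/n}$. The function $f_\xi:=\xi^{1/4}f(\xi^{1/2}\cdot)$ has $P(f_\xi)=P_*$, so $S(f_\xi)\ge r$ by Lemma \ref{stab}. Writing out $S(f_\xi)$ and using $\sqrt\xi\le(1+\xi)/2$, we find
\[
\frac{\xi-1}2K(f)\ge r-S(f)+\frac P{p+1}\big(\xi^n-1-n(\xi-1)\big).
\]
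The last term is $\gtrsim\nu^2/\max\{P,P_*\}$. In particular it is nonnegative, which proves the final assertion. Under the assumptions of (2) with $C_0$ large, it exceeds $2\ep^2$. Then $(\xi-1)K(f)\gtrsim\nu^2/\max\{P,P_*\}$. Finally, $\xi-1$ has the sign of $\nu$, and $|\xi-1|\le|\xi^n-1|=|\nu|/P$.
\end{proof}

\subsection{Virial identity}

For real $b\in L^\infty$ with $b'\in L^2$, define
\[
\cF(b,f):=\int b\Big(2|f'|^2-\frac{p-1}{p+1}|f|^{p+1}\Big)+\frac12\int b'\rho'+2\kappa b(0)\rho(0).
\]
This is linear in $b$, and $\cF(1,f)=2K(f)$. If $b\in H^1\cap L^1$ is independent of time and $a(x)=\int_0^xb$, then every $H^1$ solution satisfies
\begin{equation}\label{vir}
\frac d{dt}\int aj=\cF(b,u(t)).
\end{equation}
For $b\in C_c^\infty$ this is the localized virial identity for \eqref{NLS}; see \cite{BV,II} or \cite[Proposition 4.2]{HIM}. It requires $a(0)=0$. General $b$ follow by density in $H^1\cap L^1$.

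\begin{lemma}\label{near}
Let $d=d(f)\le1$ and let $y$ be admissible for $f$. Then
\[
|\cF(\beta,f)|\lesssim d\,\Big(\|\beta\phi_y\|_2+\|\beta\phi_y\|_\infty+\big\|\beta'(|f|+\phi_y)\big\|_2+d\|\beta\|_\infty\Big).
\]
\end{lemma}

\begin{proof}
We have the pointwise identity
\begin{equation}\label{stress}
2Q'^2-\tfrac{p-1}{p+1}Q^{p+1}-\tfrac12(Q^2)''=0 .
\end{equation}
Integrating by parts on each half-line gives $\cF(\beta,\phi_y)=2\beta(0)D(y)=O(\|\beta\|_\infty d^2)$. After a phase rotation, $f=\phi_y+g$ with $\|g\|_{H^1}\le2d$. By \eqref{phi},
\begin{gather*}
\big||f'|^2-\phi_y'^2\big|\lesssim(\phi_y+|g'|)|g'|,\qquad|\rho'-(\phi_y^2)'|\le2|f||g'|+2\phi_y|g|,\\
\big||f|^{p+1}-\phi_y^{p+1}\big|+|\rho-\phi_y^2|\lesssim(\phi_y+|g|)|g| .
\end{gather*}
Insert these in $\cF(\beta,f)-\cF(\beta,\phi_y)$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A scattering criterion}

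\begin{lemma}\label{crit}
A solution that is bounded in $H^1$ on $[0,\infty)$ and lies in $L^8_t([0,\infty);L^\infty_x)$ scatters in positive time.
\end{lemma}

\begin{proof}
We claim that $u\in L^{p-1}_tL^\infty_x$. This is clear if $p\ge9$. For $5<p<9$, we use the $L^4_tL^\infty_x$ Strichartz estimate for $e^{it\Delta_\gamma}$, which follows from the dispersive estimate (see \cite[Section 3.1]{BV}). On any interval $[t_0,t_1]$ it gives
\[
\|u\|_{L^4L^\infty}\lesssim1+\|u\|_{L^{p-1}L^\infty}^{p-1}\le1+\|u\|_{L^4L^\infty}^{9-p}\|u\|_{L^8L^\infty}^{2(p-5)} .
\]
For large $t_0$ the last factor is small, and a continuity argument proves the claim. Thus $|u|^{p-1}u\in L^1_tH^1_x$. Since $e^{it\Delta_\gamma}$ preserves $\|\cdot\|_\gamma$, Duhamel's formula shows that $u$ scatters.
\end{proof}

\section{Monotonicity in the scattering region}

For $R\ge1$, set
\[
k(x):=e^{-|x|/R},\qquad b:=k*\tilde\rho,\qquad a(x):=\int_0^xb,\qquad U:=\int aj .
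\]
The function $b$ is even and belongs to $H^3\cap L^1$. If the mass is $M_*$, then
\begin{equation}\label{bprop}
0<b\le M_*,\qquad|b'|\le b/R,\qquad b-R^2b''=2R\tilde\rho,\qquad|a|\le RM_* .
\end{equation}

\begin{proposition}\label{propU}
There are $R,\ep_0,c>0$ such that, for $0\le\ep\le\ep_0$, every solution in $\cH_\ep$ satisfies
\[
\dot U\ge c\,\nu(u)\|u\|_\infty^8\qquad\text{whenever }\nu(u)>C_0\ep .
\]
\end{proposition}

\begin{proof}
Since $\partial_ta=-2k*\tilde j$, identity \eqref{vir} gives $\dot U=\cF(b,u)-2\int(k*\tilde j)\tilde j$. Let $\tilde h^2$ be the even part of $h^2$. Then $\tilde j^2\le\tilde\rho\tilde h^2$, and so
\[
2|\tilde j(x)\tilde j(x')|\le\tilde h(x)^2\tilde\rho(x')+\tilde h(x')^2\tilde\rho(x).
\]
Therefore $\int(k*\tilde j)\tilde j\le\int bh^2$, and
\[
\dot U\ge\cF(b,w),\qquad w:=|u|\in\cH_\ep .
\]
Put $\nu=\nu(w)\le P_*$ and $A:=\|w\|_\infty$. By \eqref{H1}, $\|w\|_{H^1}\lesssim1$. All constants below are independent of $R$ and $\ep$.

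\emph{Step 1: a positive quantity.} Let $G:=\int bw'^2+\int b'\rho'$. By parity and \eqref{bprop},
\[
\int b'\rho'=\frac1{2R}\big(\|b'\|_2^2+R^2\|b''\|_2^2\big)\ge0
\]
and
\[
\int\frac{b'^2}b\rho=\frac1{2R}\int\Big(b'^2-R^2\frac{b'^2b''}b\Big)\le\frac1{2R}\big(\|b'\|_2^2+R\|b'\|_2\|b''\|_2\big)\le\frac32\int b'\rho' .
\]
It follows that
\[
\|\sqrt b\,\rho\|_\infty\le2\int\sqrt b\,w|w'|+\frac12\int\frac{|b'|}{\sqrt b}\rho\lesssim\sqrt G .
\]
Also $w\ge A/2$ on an interval of length $cA^2\le1$ around a maximum point of $w$. Hence $P(w)\gtrsim A^{p+3}$, and $b\gtrsim A^4$ at that point. We conclude that
\begin{equation}\label{G}
A^8\lesssim\|b\rho^2\|_\infty\lesssim G .
\end{equation}

\emph{Step 2: small amplitude.} By \eqref{G}, $\int bw^{p+1}\le A^{p-5}M_*\|b\rho^2\|_\infty\lesssim A^{p-5}G$. So there is $A_0>0$ such that $A\le A_0$ implies
\[
\cF(b,w)\ge\tfrac12G-\int bw^{p+1}\ge\tfrac14G\gtrsim A^8 .
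\]

\emph{Step 3: small $\nu$.} Here $d(w)\lesssim\nu$ and $K(w)\gtrsim\nu$ by Lemma \ref{var}. Let $y$ be admissible for $w$. Then $b(y)\gtrsim1$ by \eqref{phi}. The function $\beta:=b-b(y)$ satisfies $|\beta|\le M_*\min\{1,\ell_y/R\}$ and $|\beta'|\le M_*/R$. Lemma \ref{near} gives
\[
\cF(b,w)=2b(y)K(w)+\cF(\beta,w)\ge c\nu-C\nu(R^{-1}+\nu).
\]
Fix $\nu_0>0$ so that this is $\gtrsim\nu$ for all $\nu\le\nu_0$ and all large $R$.

\emph{Step 4: $A\ge A_0$ and $\nu\ge\nu_0$.} By Step 1 and Lemma \ref{var}, $K(w)\ge c_0$ for a constant $c_0>0$. Consider
\[
J(g):=S(g)-\tfrac12K(g)=\tfrac12M(g)+\tfrac\kappa2|g(0)|^2+\tfrac{p-5}{4(p+1)}P(g).
\]
If $\ep_0^2\le c_0/4$, then $J(g)\le J(w)\le r-c_0/4$ for all $g\in X$ with $|g|\le w$. For such $g\neq0$, choose $\tau>0$ with $K(\tau g)=0$. Lemma \ref{var} gives $r\le J(\tau g)\le\max\{\tau^2,\tau^{p+1}\}J(g)$, so $\tau^{p+1}\ge r/(r-c_0/4)$. Thus, for a constant $c_1\in(0,1)$,
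\begin{equation}\label{loc}
\tfrac{p-1}{2(p+1)}P(g)\le(1-c_1)\big(\|g'\|_2^2+\kappa|g(0)|^2\big).
\end{equation}
Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $0<(1-c_1)\int\chi^2\le(1-c_1/2)\int\chi^{p+1}$. Apply \eqref{loc} to $g(x)=\chi((|x|-s)/\sqrt R)\,w(x)$, multiply by $b(s)/\sqrt R$, and integrate over $s\in\R$. On the support of the cutoff $|b(s)-b(x)|\le M_*/\sqrt R$, and the derivative of the cutoff is $O(R^{-1/2})$. We obtain
\[
\tfrac{p-1}{2(p+1)}\int bw^{p+1}\le\big(1-\tfrac{c_1}2\big)\Big(\int bw'^2+\kappa b(0)\rho(0)\Big)+CR^{-1/2}.
\]
Consequently $\cF(b,w)\ge\frac{c_1}2G-CR^{-1/2}$. By \eqref{G} this is $\gtrsim A_0^8$ once $R$ is large.

Steps 2--4 cover all possibilities, and $\nu,A\lesssim1$. The proposition follows.
\end{proof}

\section{Monotonicity in the blow-up region}

\subsection{The weight}

The construction in this subsection is that of \cite{Y} and \cite[Section 2]{LY}, applied to $\tilde\rho$. We include short proofs. For $f\in H^1\setminus\{0\}$, let
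\[
m(x):=\int_0^x\tilde\rho,\qquad\rho_z(x):=2\int_0^1(1-s)\tilde\rho(x+sz)\,ds,\qquad\rho^*:=\sup_{z\in\R}\rho_z .
\]
The function $\rho^*$ is even and continuous, and it vanishes at infinity. Also $\rho^*\ge\tilde\rho\ge\rho/2$, and considering $\rho_{2z}$ gives
\begin{equation}\label{avg}
\int_0^1\tilde\rho(x+sz)\,ds\le2\rho^*(x)\qquad(z\in\R).
\end{equation}
For $\eta>0$, let $b_\eta:=1$ where $\rho^*>\eta$, and $b_\eta:=\tilde\rho/\eta$ elsewhere. Put $a_\eta(x):=\int_0^xb_\eta$. Note that $0\le b_\eta\le1$.

\begin{lemma}\label{proj}
We have $|a_\eta|\le M(f)/(2\eta)$. If $f_1,f_2$ are such that $m_1-m_2\in L^2$, then
\[
\eta\|a_{\eta,1}-a_{\eta,2}\|_2^2\le\int(a_{\eta,1}-a_{\eta,2})(m_1-m_2).
\]
\end{lemma}

\begin{proof}
Let $W(x):=x^2/2-\eta^{-1}\int_0^xm$. Let $\widehat W$ be its greatest convex minorant, and $Z:=W-\widehat W\ge0$. Taylor's formula reads
\[
W(x+z)-W(x)-zW'(x)=\tfrac{z^2}2\big(1-\rho_z(x)/\eta\big).
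\]
So $\{Z>0\}=\{\rho^*>\eta\}$, which is bounded. On each component of this set, $\widehat W$ is affine and tangent to $W$ at both ends. Hence $\widehat W'$ is odd and Lipschitz, and $\widehat W''=1-b_\eta$ a.e. That is, $a_\eta=m/\eta+Z'$. Since $a_\eta$ is nondecreasing and $Z$ has compact support, the first bound follows. Next,
\[
\int Z_1'(a_{\eta,1}-a_{\eta,2})=-\int Z_1(1-b_{\eta,2})\le0 .
\]
Adding the same inequality with the indices exchanged gives the second bound.
\end{proof}

For $L\ge1$, put $\eta_0:=1/L$ and $\eta_1:=e^{-L}/L$. In this section,
\[
b:=\frac1L\int_{\eta_1}^{\eta_0}b_\eta\frac{d\eta}\eta,\qquad a(x):=\int_0^xb,\qquad V:=\int aj .
\]

\begin{lemma}\label{avglem}
The function $b$ is even and belongs to $H^1\cap L^1$. It satisfies $0\le b\le1$, and $b=1$ where $\rho^*\ge1/L$. Moreover $\|\sqrt{\rho^*}\,b'\|_2\lesssim L^{-1}\|f'\|_2$.
\end{lemma}

\begin{proof}
Let $w:=\sqrt{\tilde\rho}$, so that $\|w'\|_2\le\|f'\|_2$. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal function of $w'$. For $z\ne0$, integration by parts and \eqref{avg} give
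\begin{align*}
|\rho_z'(x)|&=\frac2{|z|}\Big|\int_0^1\big(\tilde\rho(x+sz)-\tilde\rho(x)\big)ds\Big|\\
&\le2\mathcal M(x)\int_0^1\big(w(x+sz)+w(x)\big)ds\le5\mathcal M(x)\sqrt{\rho^*(x)} .
\end{align*}
The right side is in $L^2$ and independent of $z$. So $\rho^*$ is locally absolutely continuous, and its derivative obeys the same bound.

With $\varrho:=\min\{\eta_0,\max\{\rho^*,\eta_1\}\}$, we have
\[
Lb=\log(\varrho/\eta_1)+\tilde\rho\,(\varrho^{-1}-\eta_0^{-1}).
\]
Thus $b=1$ and $b'=0$ a.e. on $\{\rho^*\ge\eta_0\}$. Elsewhere $\tilde\rho\le\rho^*\le\varrho$, and $L|b'|\le(|\varrho'|+|\tilde\rho'|)/\varrho\lesssim\mathcal M/\sqrt\varrho$. The maximal inequality gives $b'\in L^2$ and the stated estimate. Finally $b\in L^1$ because $a$ is bounded.
\end{proof}

\subsection{The estimate up to the profiles}

Let $\partial_t^+$ denote the upper right Dini derivative. Recall that if $V$ and $g$ are continuous and $\partial_t^+V\le g$, then $V(t_2)-V(t_1)\le\int_{t_1}^{t_2}g$.

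\begin{proposition}\label{propV}
There are $L,c>0$ such that, for $0\le\ep\le1$ and every solution in $\cH_\ep$, the function $V$ is continuous and
\[
\partial_t^+V\le-c|\nu(u)|\qquad\text{whenever }\nu(u)<-C_0\ep .
\]
\end{proposition}

\begin{proof}
For $s>0$, write $[a]:=a(t+s)-a(t)$, and similarly for other quantities. Since $j\in C_tL^2_x$ and $\partial_tm=-2\tilde j$, we have $[m]=-2s\tilde j(t+s)+o(s)$ in $L^2$. Lemma \ref{proj} gives $\|[a]\|_2\le\eta_1^{-1}\|[m]\|_2=O(s)$ and $\int[a][m]\ge0$. In particular $V$ is continuous. As $[a]$ is odd, \eqref{vir} yields
\[
[V]=\int a(t)[j]+\int[a]\tilde j(t+s)=s\,\cF(b(t),u(t))-\frac1{2s}\int[a][m]+o(s).
\]
Therefore, with $\beta:=b-1$ and $\nu=\nu(u)$, Lemma \ref{var} gives
\[
\partial_t^+V\le2K(u)+\cF(\beta,u)\le-c_2|\nu|+\cF(\beta,u)
\]
for a constant $c_2>0$. We show that $\cF(\beta,u)\le c_2|\nu|/2$ for a suitable $L$. Constants below are independent of $L$. Note that $-1\le\beta\le0$, and that $\rho\le2/L$ where $\beta\ne0$.

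Suppose first that $|\nu|$ is small. Then $d=d(u)\lesssim|\nu|$. Let $y$ be admissible. Where $\beta\neq0$ we have $\phi_y\lesssim L^{-1/2}+d$, so
\[
\|\beta\phi_y\|_2+\|\beta\phi_y\|_\infty\lesssim(L^{-1/2}+d)^{1/2}.
\]
By \eqref{phi}, $\tilde\rho\gtrsim1$ within distance $1$ of $\pm y$. Then \eqref{avg} gives
\[
\rho^*\gtrsim(1+\ell_y)^{-1}\gtrsim\phi_y^2\quad\text{on }\R .
\]
So $|u|+\phi_y\lesssim\sqrt{\rho^*}$, and Lemma \ref{avglem} gives $\|\beta'(|u|+\phi_y)\|_2\lesssim L^{-1}$. By Lemma \ref{near},
\[
|\cF(\beta,u)|\lesssim|\nu|\big(L^{-1/4}+|\nu|^{1/2}\big).
\]
Fix $\nu_1>0$ so that the desired bound holds for all $|\nu|\le\nu_1$ and all large $L$.

If $|\nu|\ge\nu_1$, we drop the nonpositive terms in $\cF(\beta,u)$. By Lemma \ref{avglem} and \eqref{H1},
\[
\cF(\beta,u)\le\int_{\{\rho\le2/L\}}|u|^{p+1}+\int|b'||u||u'|\lesssim\frac{1+\|u'\|_2^2}L\lesssim\frac{1+\nu_1^{-1}}L|\nu| .
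\]
It remains to take $L$ large.
\end{proof}

\section{Proof of the classification}

From now on $R$ and $L$ are fixed, and $\nu(t):=\nu(u(t))$. The weights are bounded, so
\begin{equation}\label{UV}
|U|+|V|\lesssim\|j\|_1\lesssim\Theta(u)\le\|u'\|_2 .
\end{equation}
We also note that $\|u\|_\infty\gtrsim1$ when $\nu\le P_*/2$, because $P(u)\le M_*\|u\|_\infty^{p-1}$.

\subsection{One-pass lemma}

\begin{lemma}\label{onepass}
There is $C_1\ge C_0$ such that, if $\ep_0$ is small and $0<\ep\le\ep_0$, the following holds for solutions in $\cH_\ep$. If $t_1<t_2$ and $|\nu(t_1)|,|\nu(t_2)|\le C_0\ep$, then $|\nu|\le C_1\ep$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
We may assume that $|\nu|>C_0\ep$ on $(t_1,t_2)$, so $\nu$ has one sign there. By \eqref{UV} and Lemma \ref{var}, $U$ and $V$ are $O(\ep)$ at $t_1$ and $t_2$. Let $I:=\{t\in(t_1,t_2):|\nu(t)|\le P_*/2\}$. Proposition \ref{propU} or \ref{propV}, according to the sign, gives $\int_I|\nu|\,dt\lesssim\ep$.

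The continuity equation gives $\dot\nu=-(p+1)\int(|u|^{p-1})'j$. On $I$ we thus have $|\dot\nu|\lesssim\Theta(u)\lesssim|\nu|$, so $\int_I|\dot\nu|\,dt\lesssim\ep$. It follows that $|\nu|\le C_1\ep$ until $|\nu|$ first reaches $P_*/2$. If $C_1\ep_0<P_*/2$, that never happens.
\end{proof}

\subsection{Above the threshold}

\begin{proof}[Proof of Theorem \ref{thmB}]
By time reversal it suffices to treat positive time.

Suppose that $|\nu(t_n)|\le C_0\ep$ along a sequence $t_n\uparrow T_+$. By Lemma \ref{onepass}, $|\nu|\le C_1\ep$ on $[t_1,T_+)$. Then $T_+=\infty$ by \eqref{H1}, and $d(u(t))\lesssim\ep$ by Lemma \ref{var}. This gives \eqref{trap}. In (I) and (III), the bound $D(y)\lesssim\ep^2$ gives $|y|\gtrsim\log(1/\ep)$. So $u$ is trapped.

Otherwise $|\nu|>C_0\ep$ on some interval $[t_0,T_+)$. If $\nu>0$ there, then $u$ is global and bounded in $H^1$, so $U$ is bounded. Proposition \ref{propU} gives $\ep\int_{t_0}^\infty\|u\|_\infty^8\,dt<\infty$, and $u$ scatters by Lemma \ref{crit}.

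If $\nu<0$ there, then \eqref{UV} and \eqref{H1} give $1+V^2\lesssim1+|\nu|\lesssim|\nu|/\ep$. By Proposition \ref{propV}, $\partial_t^+\arctan V\le-c\ep$. Hence $T_+-t_0\le\pi/(c\ep)$.

A scattering solution has $P(u(t))\to0$, so the three alternatives exclude each other. The last assertion follows from Lemma \ref{onepass}.
\end{proof}

\subsection{At and below the threshold}

\begin{proof}[Proof of Theorem \ref{thmA}]
Now $u(t)\in\cH_0$. If $\nu(t)=0$ at some time, then $d(u(t))=0$ by Lemma \ref{var}. This forces case (II) and $u$ to be a standing wave, which is excluded. So $\nu$ has a constant sign, and by Lemma \ref{var} it is the sign of $K(u_0)\neq0$. If $\nu>0$, then $u$ cannot blow up. If $\nu<0$, then $u$ cannot scatter.

It remains to derive a contradiction when $u$ neither scatters nor blows up in, say, positive time. Theorem \ref{thmB} applies with every $\ep\in(0,\ep_0]$, and its proof shows that $d(u(t))\to0$ and $\nu(t)\to0$. Thus $U$ and $V$ are bounded. Propositions \ref{propU} and \ref{propV} with $\ep=0$ give $\int_0^\infty|\nu|\,dt<\infty$. By Lemma \ref{var},
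\[
B:=2\int_0^\infty\Theta(u(t))\,dt<\infty .
\]
Following \cite{GIgrow}, we compare truncated variances at $t=0$ and $t=\infty$. Let $z_N(t)^2:=\int\min\{x^2,N^2\}\rho$. The continuity equation gives $|\dot z_N|\le2\Theta(u)$. So for all $t,N>0$,
\begin{equation}\label{z}
|z_N(t)-z_N(0)|\le B .
\end{equation}

In cases (I) and (III), $d(u(t))\to0$ forces $|y(t)|\to\infty$ for admissible $y(t)$. Hence $z_N(t)\to N\sqrt{M_*}$ as $t\to\infty$. But $z_N(0)=o(N)$ by dominated convergence. This contradicts \eqref{z} for large $N$.

In case (II), $u(t)$ converges to $Q_{1,\gamma}$ modulo phases, so $E_\gamma(u_0)=E_*$. Letting $t\to\infty$ and then $N\to\infty$ in \eqref{z} gives $\|xu_0\|_2\le\|xQ_{1,\gamma}\|_2+B$. Now Theorem \ref{known}(3) shows that $u=U^\pm$ up to symmetry, which is excluded.
\end{proof}

\section{Trapped solutions}

\subsection{The nine sets}

\begin{proof}[Proof of Theorem \ref{thmC}(1)]
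Let $(\psi,\Delta)$ be $(Q,\partial_x^2)$ in cases (I) and (III). In case (II) let it be $(Q_{1,\gamma},\Delta_\gamma)$, and work with even functions. Put $L_+:=-\Delta+1-p\psi^{p-1}$ and $L_-:=-\Delta+1-\psi^{p-1}$. The following is known; see \cite{CFR} and \cite[Section 2]{GIhigh}. We have $L_-\ge0$, with kernel spanned by $\psi$. There are $e_0>0$ and $Y=Y_1+iY_2\ne0$ in the domain of $\Delta$ such that
\[
L_-Y_2=e_0Y_1,\qquad L_+Y_1=-e_0Y_2,
\]
and $Y$ is a Schwartz function if $\psi=Q$.

These relations give $\int\psi Y_1=0$ and $\langle L_+Y_1,Y_1\rangle=-\langle L_-Y_2,Y_2\rangle<0$. The minimality of $\psi$ in Lemma \ref{free} or \ref{stab} implies $L_+\ge0$ on $\{\psi^p\}^\perp$. Hence $\int\psi^pY_1\ne0$.

For $(s_1,s_2)\in[-1,1]^2$ and small $\alpha>0$, let
\[
\Psi(t):=e^{it}\big(\psi+\alpha s_1e^{e_0t}Y+\alpha s_2e^{-e_0t}\overline Y\big).
\]
Let $\chi$ be smooth and even, equal to $0$ near the origin and to $1$ for $|x|\ge1$. In cases (I), (II), (III) respectively, define $u_{\rm ap}(t,x)$ as
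\[
\chi(x)\Psi(t,|x|-1/\alpha),\qquad\Psi(t,x),\qquad\chi(x)\Psi(t,x-1/\alpha).
\]
For fixed $T$, this solves \eqref{NLS} on $[-T,T]$ up to an error $O_T(\alpha^2)$ in $L^2$. After multiplying $Y$ by a fixed real constant, we have
\begin{equation}\label{nuap}
\nu(u_{\rm ap}(t))=\alpha\big(s_1e^{e_0t}+s_2e^{-e_0t}\big)+O_T(\alpha^2).
\end{equation}
Since $\int\psi Y_1=0$, a real factor $1+O(\alpha^2)$ turns $u_{\rm ap}(0)$ into a datum $u_0$ of mass $M_*$. It depends continuously on $(s_1,s_2)$. Since $\psi$ is a critical point of the corresponding action, $S(u_0)\le r+C\alpha^2$. So there is $C_2$, independent of $T$ and $\alpha$, such that $u_0\in\cH_{\ep'}$ and $|\nu(u_0)|\le C_0\ep'$ for $\ep':=C_2\alpha$.

Fix $T$ with $e^{e_0T}\ge C_1C_2+3$. As long as $|\nu|\le P_*/2$, the solution is bounded in $H^1$, and Gronwall's inequality gives $\|u-u_{\rm ap}\|_2=O_T(\alpha^2)$. The functional $P$ is $L^2$-Lipschitz on bounded subsets of $H^1$. By continuity, for small $\alpha$ the solution exists on $[-T,T]$ and satisfies \eqref{nuap}. We also require $\ep'\le\ep$.

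By Lemma \ref{onepass} and the proof of Theorem \ref{thmB}, $u$ scatters in positive time if and only if $\nu(t)>C_1\ep'$ for some $t>0$. It blows up in positive time if and only if $\nu(t)<-C_1\ep'$ for some $t>0$. So these behaviors define disjoint open subsets of the square, and likewise in negative time.

By \eqref{nuap} at $t=T$, the solution scatters forward on the edge $s_1=1$ and blows up forward on the edge $s_1=-1$. The edges $s_2=\pm1$ play the same roles backward. The corners give four combinations. Each edge is connected, so it contains a point that is trapped in the other time direction. This gives four more. Finally, the diagonal $s_1=s_2$ contains a forward trapped point. There $u_0$ is real, so $u(-t)=\overline{u(t)}$ is also trapped backward.
\end{proof}

\subsection{Escape of the solitons}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
Here $\kappa>1$. We use an exponentially weighted virial, as in \cite{KMM}. Let $b:=e^{-2\kappa|x|}$, and put $v:=e^{-\kappa x}u$ for $x>0$. The boundary terms cancel for this rate of decay, and we find
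\[
\tfrac12\cF(b,u)=\int_0^\infty e(u)\,dx,\qquad e(u):=2|v'|^2-\tfrac{p-1}{p+1}|u|^{p-1}|v|^2 .
\]
Let $\ell$ be a large constant. Take $t$ large, $y=y(t)$ and $x_0:=y-\ell$, which is positive for small $\ep_0$. Multiplying \eqref{stress}, translated by $y$, by $b$ and integrating over $(x_0,\infty)$ gives
\[
\int_{x_0}^\infty e(\phi_y)\,dx=(\kappa-\kappa_\ell)Q(\ell)^2e^{-2\kappa x_0}.
\]
By \eqref{trap}, replacing $\phi_y$ by $u$ changes this by $O(\ep)e^{-2\kappa x_0}$.

On $[0,x_0]$ we have $|u|\le2Q(\ell)$ if $\ep_0$ is small. Put
\[
\mathcal N:=\int_0^{x_0}|u|^{p-1}|v|^2=\int_0^{x_0}e^{(p-1)\kappa x}|v|^{p+1}.
\]
Integration by parts and the Cauchy--Schwarz inequality give
\[
\mathcal N\lesssim Q(\ell)^{p-1}|v(x_0)|^2+Q(\ell)^{\frac{p-1}2}\mathcal N^{\frac12}\|v'\|_{L^2(0,x_0)} .
\]
Hence $\mathcal N\lesssim Q(\ell)^{p+1}e^{-2\kappa x_0}+Q(\ell)^{p-1}\|v'\|_{L^2(0,x_0)}^2$. For large $\ell$ the last term is absorbed by $2\|v'\|_{L^2(0,x_0)}^2$. Choosing first $\ell$ and then $\ep_0$, we obtain
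\[
\tfrac12\cF(b,u)\ge\big((\kappa-1)Q(\ell)^2-CQ(\ell)^{p+1}-C\ep\big)e^{-2\kappa x_0}\gtrsim e^{-2\kappa y(t)} .
\]

By \eqref{vir}, $\cF(b,u)$ is the derivative of a bounded function, so it is integrable on $[0,\infty)$. Next, $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-1}$, so $u$ is uniformly continuous in $L^2$. With \eqref{trap}, this gives $\tau_0>0$ such that $|y(t)-y(t')|\le1$ for large $t,t'$ with $|t-t'|\le\tau_0$. If $y(t_n)$ were bounded along a sequence $t_n\to\infty$, then $\cF(b,u)$ would be bounded below by a positive constant on infinitely many disjoint intervals of length $\tau_0$. This is impossible.
\end{proof}

\section{Concluding remark}

For every mass, the dynamics up to the threshold are now determined by the sign of $K_\gamma$ in the whole space $X$, apart from the three special orbits of case (II). Above the threshold, our classification covers only a strip of small width $\ep_0^2$. We do not prove that a trapped solution decomposes asymptotically into solitons and free radiation. We also do not prove $|y(t)|\to\infty$ in case (III), or in case (I) at $\omega=\gamma^2/4$. At that frequency we do not expect it, because standing waves of slightly higher frequency lie arbitrarily close to the profiles.

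\end{document}
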